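\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newcommand{\RR}{\mathbb R}
\newcommand{\dt}{\partial_t}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator*{\esssup}{ess\,sup}
\newcommand{\head}[1]{\par\medskip\noindent\textbf{#1}}

\title{A forward-backward parabolic equation\\ with non-smooth viscosity and non-smooth free energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the diffusion system of Bonetti, Colli and Tomassetti, in which a forward-backward parabolic equation is regularized by a strongly monotone graph acting on the rate of the concentration. We prove existence and uniqueness for every such graph, every lower semicontinuous semiconvex free energy (the double obstacle included) and all integrable data, on any bounded open set. The solution map is globally Lipschitz continuous into $L^p(\Omega;W^{1,1}(0,T))$ for $1\le p\le\infty$, with an explicit constant that does not depend on the graph or on the convex part of the energy. Conversely, for $C^1$ energies and graphs that allow rates of both signs, Lipschitz stability forces both strong monotonicity and semiconvexity.
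\end{abstract}

\section{Introduction}

When a species diffuses in a solid with a non-convex free energy $\psi$, its concentration $u$ obeys the equation $\dt u=\Delta\psi'(u)$, which is backward parabolic where $\psi''<0$. Novick-Cohen and Pego \cite{NP} studied the regularization obtained by adding a linear viscosity to the chemical potential. With hysteresis in hydrogen storage in view, Bonetti, Colli and Tomassetti \cite{BCT} added a further, possibly multivalued, viscous term.

\head{The system.} In dimensionless form, their problem for $u$ and the chemical potential $\mu$ is
\begin{subequations}\label{P}
\begin{gather}
\dt u=\Delta\mu,\qquad \mu=\dt u+\xi+w+g\qquad\text{in }\Omega\times(0,T),\label{Pa}\\
\xi\in\beta(\dt u),\qquad w\in\partial\psi(u)\qquad\text{in }\Omega\times(0,T),\label{Pb}\\
\mu=0\quad\text{on }\partial\Omega\times(0,T),\qquad u(\cdot,0)=u_0\quad\text{in }\Omega.
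\end{gather}
\end{subequations}
The datum $g$, called $\mu_\flat$ in \cite{BCT}, accounts for the chemical potential of the environment. The maximal monotone graph $\beta$ may describe an activation threshold, a bound on the rate, or irreversibility. We write $\partial\psi$ instead of $\psi'$ because we also allow constraints on $u$.

\head{Earlier work.} The main theorem of \cite{BCT} gives well-posedness in a smooth domain of $\RR^3$ under the following hypotheses: $\psi\in C^2(a,b)$ is nonnegative, $\psi''$ is bounded below, $\psi'$ diverges at $a$ and $b$, the values of $u_0$ lie in a compact subset of $(a,b)$, and $g$ is bounded and belongs to $H^1(0,T;L^2(\Omega))$. The proof confines $u$ to an interval on which $\psi'$ is Lipschitz continuous, and the stability constant depends on that interval. The authors point out that obstacle potentials are beyond their method.

The later papers \cite{BCST1,BCST2} add an interfacial term $-\delta\Delta u$. Their uniqueness results again rest on separation from $a$ and $b$, and the limit $\delta\to0$ is taken in \cite{BCST2} under the hypotheses above. Non-smooth potentials are treated by Colli and Scarpa \cite{CS} when $\beta=0$. Closely related systems, with $\beta$ a multiple of the sign graph and with variable mobility, describe flow in porous media. For these, existence is proved in \cite{LRS} and, for multivalued capillary pressures, in \cite{Sch}; uniqueness for regular coefficients is proved in \cite{CP}. We know of no uniqueness result for \eqref{P} when both graphs in \eqref{Pb} are arbitrary.

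\head{Results of this paper.} Theorem~\ref{T1} establishes well-posedness for every $\beta$, every lower semicontinuous semiconvex $\psi$ and all $L^1$ data, in any dimension. Its stability estimate holds pointwise in space, and hence in every $L^p$. Theorem~\ref{T2} provides the energy identity for all data of finite energy, and further regularity. Theorem~\ref{T3} shows that, for smooth $\psi$ and separated data, the conclusions of \cite{BCT} hold with no lower bound on $\psi$ or $\psi''$ and with no time derivative of $g$. Theorem~\ref{T4} is a converse: for $C^1$ potentials, the structural assumptions of Theorem~\ref{T1} are also necessary for Lipschitz stability. Three examples show that the norm in time, the notion of solution and the regularity of $\psi$ required in Theorem~\ref{T3} cannot be improved in the obvious ways.

\head{The method.} Let a bar denote the difference of two solutions. Testing by $\dt\bar u$ produces the term $\bar w\,\dt\bar u$, and testing by $\bar u$ produces $\bar\xi\,\bar u$. Neither has a sign. We compare instead $\dt\bar u\,\sign\bar u$ with $\dt\bar u\,\sign\bar\mu$ at each point. This idea is due to Hilpert \cite{Hil} for rate-independent hysteresis operators. We use a rate-dependent, non-convex version of it, together with Kato's inequality \cite{Kato}, as in the $L^1$ theory of Brezis and Strauss \cite{BS}. The resulting bound on the variation in time is analogous to the $W^{1,1}$ Lipschitz continuity of the scalar play operator \cite{BrSp}. It is strong enough to give existence by the method of continuity. We do not treat no-flux conditions or mobilities depending on $u$.

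\medskip
Section~\ref{S2} contains the assumptions and the statements, and Section~\ref{S3} the basic inequalities. Continuous dependence is proved in Section~\ref{S4} and existence in Section~\ref{S5}. Section~\ref{S6} deals with regularity and Section~\ref{S7} with optimality.

\section{Notation, assumptions, and main results}\label{S2}

Let $\Omega\subset\RR^n$, $n\ge1$, be a nonempty bounded open set, and put
\[
Q:=\Omega\times(0,T),\qquad H:=L^2(\Omega),\qquad V:=H^1_0(\Omega).
\]
The norm of $L^p(\Omega)$ is $\|\cdot\|_p$, and $\sign 0:=0$. For $1\le p\le\infty$, let $X_p$ and $Y_p$ be the spaces of measurable functions on $Q$ with finite norms
\[
\|v\|_{X_p}:=\Bigl\|\int_0^T|v(\cdot,t)|\dd t\Bigr\|_p,\qquad
\|v\|_{Y_p}:=\Bigl\|\esssup_{0<t<T}|v(\cdot,t)|\Bigr\|_p .
\]
Thus $X_1=L^1(Q)$, $Y_\infty=L^\infty(Q)$, $L^1(0,T;L^p(\Omega))\subset X_p$ and $H^1(0,T;H)\subset Y_2$.

For $v\in H$, let $Gv\in V$ be the weak solution of $-\Delta Gv=v$. The operator $G$ is symmetric and preserves positivity. We set
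\[
\varphi:=G1,\qquad \Lambda:=\|\varphi\|_\infty\le(\diam\Omega)^2/(2n),
\]
the bound being a consequence of the maximum principle. By positivity, duality and interpolation, $G$ extends to $L^1(\Omega)$ and has norm at most $\Lambda$ in every $L^p(\Omega)$. On functions defined in $Q$ it acts at each fixed time.

Our assumptions are as follows.
\begin{subequations}\label{A}
\begin{gather}
\beta\text{ is a maximal monotone graph in }\RR\times\RR,\text{ with }0\in\beta(0);\label{A1}\\
\begin{gathered}
\psi:\RR\to(-\infty,+\infty]\text{ is lower semicontinuous, and}\\
\widehat\psi(r):=\psi(r)+\tfrac K2r^2\text{ is convex for some }K\ge0;
\end{gathered}\label{A2}\\
u_0\in L^1(\Omega),\qquad u_0\in J\text{ a.e. in }\Omega,\qquad g\in L^1(Q).\label{A3}
\end{gather}
\end{subequations}
Here $J$ is the closure of $\{\psi<+\infty\}$, an interval with endpoints $-\infty\le a<b\le+\infty$.

The function $\gamma:=(I+\beta)^{-1}$ is nondecreasing and $1$-Lipschitz, and $\gamma(0)=0$. We extend it continuously to $[-\infty,+\infty]$, so that $\gamma(-\infty)=\inf D(\beta)$ and $\gamma(+\infty)=\sup D(\beta)$. Let $q:=\partial\widehat\psi$, and for $r\in J$ define
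\[
q_-(r):=\sup\{y:\ y\in q(s),\ s<r\},\qquad q_+(r):=\inf\{y:\ y\in q(s),\ s>r\},
\]
with $\sup\emptyset=-\infty$ and $\inf\emptyset=+\infty$. Then $q_-$ is lower semicontinuous, $q_+$ is upper semicontinuous, and $q(r)=[q_-(r),q_+(r)]\cap\RR$. We write $\partial\psi(r):=q(r)-Kr$ and $\psi'_\pm(r):=q_\pm(r)-Kr$.

\head{Definition of solutions.} A pair $(u,\mu)$ is a solution of \eqref{P} if $u\in W^{1,1}(0,T;L^1(\Omega))$, $u(0)=u_0$, and, a.e. in $Q$, we have $u\in J$ and
\begin{subequations}\label{S}
\begin{gather}
\mu=-G\dt u,\label{Sa}\\
\gamma\bigl(\mu-g-\psi'_+(u)\bigr)\le\dt u\le\gamma\bigl(\mu-g-\psi'_-(u)\bigr).\label{Sb}
\end{gather}
\end{subequations}
We always take the representative for which $u(x,\cdot)$ is absolutely continuous for a.e. $x$.

Equation \eqref{Sa} encodes the diffusion equation and the boundary condition. If $\xi$ and $w$ satisfy \eqref{Pa}--\eqref{Pb}, then $\dt u=\gamma(\mu-g-w)$, so \eqref{Sb} holds. The converse is true outside the set
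\[
\mathcal L:=\{(x,t)\in Q:\ \partial\psi(u(x,t))=\emptyset\},
\]
on which $u$ equals an endpoint of $J$ where $\psi$ has infinite slope.

\begin{proposition}\label{Psel}
Let $(u,\mu)$ be a solution. On $Q\setminus\mathcal L$, let $w$ be the point of $\partial\psi(u)$ closest to $\mu-g$, and put $\xi:=\mu-g-w-\dt u$. Then $\xi\in\beta(\dt u)$ a.e. in $Q\setminus\mathcal L$, and $\dt u=0$ a.e. in $\mathcal L$. The set $\mathcal L$ is negligible if $D(\partial\psi)$ is closed, or if $0$ is an interior point of $D(\beta)$.
\end{proposition}

In particular, \eqref{Pb} always holds literally for the double obstacle potential. In general $\mathcal L$ can have positive measure (Example~\ref{E2}). From now on $\xi$ and $w$ denote the functions in Proposition~\ref{Psel}, extended by zero to $\mathcal L$.

\begin{theorem}[Existence, uniqueness, and continuous dependence]\label{T1}
Assume \eqref{A}. Then \eqref{P} has exactly one solution. Let $(u_i,\mu_i)$, $i=1,2$, be the solutions with data $(u_{0i},g_i)$, denote differences by a bar, and set $M:=I+2G$. Then, a.e. in $\Omega$,
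\begin{equation}\label{pw}
\sup_{[0,T]}|\bar u|+\int_0^T\bigl(|\dt\bar u|+|\bar\mu|\bigr)\dd t
\le4Me^{KTM}\Bigl(|\bar u_0|+\int_0^T|\bar g|\dd t\Bigr).
\end{equation}
Moreover, for every $p\in[1,\infty]$,
\begin{equation}\label{lip}
\|\bar u\|_{Y_p}+\|\dt\bar u\|_{X_p}+\|\bar\mu\|_{X_p}\le R\bigl(\|\bar u_0\|_p+\|\bar g\|_{X_p}\bigr),
\qquad R:=4(1+2\Lambda)e^{(1+2\Lambda)KT}.
\end{equation}
\end{theorem}

A constant $r_*\in(a,b)$ is a solution, with $\mu=0$ and a suitable constant $g$. Comparing with it, we see that
\begin{equation}\label{Lp}
u_0\in L^p(\Omega),\ g\in X_p\quad\Longrightarrow\quad u\in Y_p,\ \ \dt u,\,\mu\in X_p .
\end{equation}

\begin{theorem}[Regularity]\label{T2}
Assume \eqref{A}, and let $(u,\mu)$ be the solution.
\begin{itemize}
\item[\rm(i)] Let $1\le p\le\infty$. Suppose that $u_0\in L^p(\Omega)$, that $g\in Y_p$, and that some $w_0\in L^p(\Omega)$ satisfies $w_0\in\partial\psi(u_0)$ a.e. Then $\mathcal L$ is negligible and $u,\dt u,\mu,\xi,w\in Y_p$.
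\item[\rm(ii)] Suppose that $u_0\in H$, $\psi(u_0)\in L^1(\Omega)$ and $g\in L^2(Q)$. Then $u\in H^1(0,T;H)$, $\mu\in L^2(0,T;V)$, and for all $t\in[0,T]$
\begin{equation}\label{en}
\int_\Omega\psi(u(t))+\int_0^t\!\!\int_\Omega\bigl(|\dt u|^2+\xi\,\dt u+|\nabla\mu|^2\bigr)
=\int_\Omega\psi(u_0)-\int_0^t\!\!\int_\Omega g\,\dt u .
\end{equation}
\end{itemize}
\end{theorem}

In the next two theorems $\psi$ is a $C^1$ function on $(a,b)$, and \eqref{A2} is not assumed. Solutions are then required to satisfy $a<u<b$ a.e., and $\psi'_\pm=\psi'$.

\begin{theorem}[Separated data]\label{T3}
Assume \eqref{A1}. Let $\psi'$ be locally Lipschitz continuous on $(a,b)$, with limit $-\infty$ at $a$ and $+\infty$ at $b$. Let $u_0$ be measurable, with $a<a_0\le u_0\le b_0<b$, and let $\|g\|_{L^\infty(Q)}\le c$. Then \eqref{P} has exactly one solution. Its values lie in a compact subset of $(a,b)$, and $\dt u,\mu,\xi\in L^\infty(Q)$.

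If also $g\in C^0([0,T];H)$, then $u\in C^1([0,T];H)$, $\xi\in C^0([0,T];H)$ and $\mu\in C^0([0,T];V)$. For two such sets of data, with the same $a_0,b_0,c$,
\begin{equation}\label{C1}
\|\bar u\|_{C^1([0,T];H)}+\|\bar\xi\|_{C^0([0,T];H)}+\|\bar\mu\|_{C^0([0,T];V)}
\le C\bigl(\|\bar u_0\|_H+\|\bar g\|_{C^0([0,T];H)}\bigr),
\end{equation}
where $C$ depends only on $\Omega,T,\psi,a_0,b_0,c$.
\end{theorem}

If $\Omega$ is smooth, elliptic regularity allows us to replace $V$ by $V\cap H^2(\Omega)$ in Theorems~\ref{T2} and~\ref{T3}. Thus Theorem~\ref{T3} contains the main theorem of \cite{BCT}.

For the converse, we replace $I+\beta$ by a general graph $B$ and consider
\begin{equation}\label{PB}
\mu=-G\dt u,\qquad \mu-g-\psi'(u)\in B(\dt u).
\end{equation}

\begin{theorem}[Characterization of Lipschitz stability]\label{T4}
Let $1\le p\le\infty$ and $\psi\in C^1(a,b)$. Let $B$ be a maximal monotone graph with $0\in B(0)$ and with $0$ interior to $D(B)$. The following are equivalent.
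\begin{itemize}
\item[\rm(a)] There is $C\ge1$ such that, for every $t_*\in(0,T]$, any two solutions of \eqref{PB} in $\Omega\times(0,t_*)$ satisfy
\[
\|\bar u(t_*)\|_p\le C\Bigl(\|\bar u_0\|_p+\Bigl\|\int_0^{t_*}|\bar g|\dd t\Bigr\|_p\Bigr).
\]
\item[\rm(b)] There are $\alpha>0$ and $K\ge0$ such that $B-\alpha I$ is monotone and $r\mapsto\psi(r)+\frac K2r^2$ is convex.
\end{itemize}
\end{theorem}

\section{Basic estimates}\label{S3}

If $v$ is absolutely continuous on $[0,T]$, then $v'=0$ a.e. on the preimage of any countable set. In particular, $|v|'=v'\sign v$, and $|v|'$ and $v'$ have the same modulus a.e. Since $|z|=2z^+-z$, it follows that
\begin{equation}\label{var}
\int_0^T|v'|\dd t\le|v(0)|+2\int_0^T(|v|')^+\dd t .
\end{equation}

\head{The elliptic equation.} We need Kato's inequality in an integrated form. We include the proof, since $\Omega$ is not assumed smooth.

\begin{lemma}\label{Lkato}
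If $v\in L^1(\Omega)$ and $z=Gv$, then $z^+\le G(v\one_{\{z>0\}})$ and $|z|\le G(v\sign z)$ a.e.
\end{lemma}

\begin{proof}
Let $j\in C^2(\RR)$ be convex and vanish on $(-\infty,0]$, with $j'\le1$ and $j''$ bounded. Suppose first that $v\in H$. Given $0\le\eta\in L^\infty(\Omega)$, the function $y:=G\eta\in V$ is bounded and nonnegative. Hence $j'(z)y\in V$, and
\[
\int_\Omega v\,j'(z)\,y=\int_\Omega j''(z)|\nabla z|^2y+\int_\Omega\nabla j(z)\cdot\nabla y\ge\int_\Omega j(z)\,\eta .
\]
By the symmetry of $G$, this means that $j(z)\le G(vj'(z))$. Since $j'$ is bounded and continuous, the inequality extends to $v\in L^1(\Omega)$ by density. Letting $j'$ increase to $\one_{(0,\infty)}$ gives the first claim. The second follows by adding the first for $v$ and for $-v$.
\end{proof}

\head{Barriers.} The next lemma yields simultaneous bounds for $u$ and $\mu$.

\begin{lemma}\label{Lbar}
Let $u\in W^{1,1}(0,T;L^1(\Omega))$ and $\mu=-G\dt u$. Let $0\le Z\in L^1(\Omega)$, and let $k:\Omega\to(-\infty,+\infty]$ be measurable, with $u(0)\le k$. Suppose that, a.e. in $Q$,
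\begin{subequations}\label{bar}
\begin{align}
u>k,\ \ \mu\le GZ\quad&\Longrightarrow\quad\dt u\le0,\label{bar1}\\
u<k,\ \ \mu>GZ\quad&\Longrightarrow\quad\dt u\ge-Z.\label{bar2}
\end{align}
\end{subequations}
Then $\mu\le GZ$ and $u\le k$ a.e. in $Q$.
\end{lemma}

\begin{proof}
Put $\chi:=\one_{\{\mu>GZ\}}$. We have $\dt(u-k)^+\le\chi(\dt u+Z)$ a.e. Indeed, this follows from \eqref{bar1} and $Z\ge0$ where $u>k$, from \eqref{bar2} where $u<k$, and from $\dt u=0$ where $u=k$. Lemma~\ref{Lkato} with $v=-(\dt u+Z)$ now gives
\[
(\mu-GZ)^+\le-G\bigl(\chi(\dt u+Z)\bigr)\le-G\,\dt(u-k)^+ .
\]
Integrating in time, we get $\int_0^T(\mu-GZ)^+\dd t\le-G\bigl[(u(T)-k)^+\bigr]\le0$. Hence $\chi=0$ a.e., and so $\dt(u-k)^+\le0$.
\end{proof}

\head{The constitutive law.} For a.e. $x$, condition \eqref{Sb} says that $v=u(x,\cdot)$ solves
\begin{equation}\label{ode}
v\in J,\qquad\gamma\bigl(f-q_+(v)\bigr)\le v'\le\gamma\bigl(f-q_-(v)\bigr)\qquad\text{a.e. in }(0,T),
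\end{equation}
with $f=(\mu-g+Ku)(x,\cdot)$.

\begin{lemma}\label{Lone}
Let $v_1,v_2\in W^{1,1}(0,T)$ solve \eqref{ode} with $f_1,f_2\in L^1(0,T)$. Then
\begin{equation}\label{one}
|\bar v|'\le(\bar f\sign\bar v)^+\ \text{ a.e.},\qquad
\int_0^T|\bar v'|\dd t\le|\bar v(0)|+2\int_0^T|\bar f|\dd t .
\end{equation}
\end{lemma}

\begin{proof}
At a time when $v_1>v_2$, choose $s\in(v_2,v_1)$ and $y\in q(s)$. Then $q_+(v_2)\le y\le q_-(v_1)$, so that
\[
\bar v'\le\gamma(f_1-y)-\gamma(f_2-y)\le\bar f^{\,+}.
\]
The case $v_1<v_2$ is symmetric, and $|\bar v|'=0$ a.e. where $v_1=v_2$. The second inequality follows from the first and \eqref{var}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{Psel}]
We must show that $\dt u=\gamma(\mu-g-w)$ a.e. outside $\mathcal L$. Where $\partial\psi(u)$ is a singleton, this is \eqref{Sb}. The remaining values of $u$ form a countable set, so $\dt u=0$ a.e. where they are taken; this applies in particular to $\mathcal L$. Outside $\mathcal L$ there are three cases. If $w=\mu-g$, there is nothing to prove. If $w>\mu-g$, then $w=\psi'_-(u)$, and $0=\dt u\le\gamma(\mu-g-w)\le0$. The case $w<\mu-g$ is symmetric.

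If $D(\partial\psi)$ is closed, it equals $J$, and $\mathcal L$ is negligible. Finally, on $\mathcal L\cap\{u=b\}$ we have $\psi'_-(u)=+\infty$, so \eqref{Sb} gives $0\le\inf D(\beta)$ unless this set is negligible. Likewise $\sup D(\beta)\le0$ unless $\mathcal L\cap\{u=a\}$ is negligible.
\end{proof}

\section{Continuous dependence on the data}\label{S4}

By Lemma~\ref{Lone}, the difference of two solutions satisfies
\begin{equation}\label{key}
\dt|\bar u|\le(\bar\mu\sign\bar u)^++h\quad\text{a.e. in }Q,\qquad h:=|\bar g|+K|\bar u| .
\end{equation}
No other property of $\beta$ or $\psi$ is used in this section. We include a parameter $\theta$, which will be needed in the existence proof.

\begin{proposition}\label{Pst}
Let $\theta\in[0,1]$, $\bar g\in L^1(Q)$, $\bar u\in W^{1,1}(0,T;L^1(\Omega))$, $\bar u_0=\bar u(0)$ and $\bar\mu=-\theta G\dt\bar u$. If \eqref{key} holds, then so do \eqref{pw} and \eqref{lip}.
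\end{proposition}

\begin{proof}
We first show that
\begin{equation}\label{hil}
\dt|\bar u|\le\dt\bar u\,\sign\bar\mu+2h\qquad\text{a.e. in }Q.
\end{equation}
Where $\dt|\bar u|\le0$, the left-hand side equals $-|\dt\bar u|$, and \eqref{hil} is clear. Where $\bar\mu\sign\bar u>0$, the left-hand side equals $\dt\bar u\,\sign\bar\mu$. At the remaining points \eqref{key} gives $|\dt\bar u|=\dt|\bar u|\le h$, and \eqref{hil} holds again.

Lemma~\ref{Lkato} and \eqref{hil} yield
\[
|\bar\mu|\le-\theta G(\dt\bar u\,\sign\bar\mu)\le\theta G\bigl(2h-\dt|\bar u|\bigr).
\]
We integrate in time and drop the nonpositive term $-\theta G|\bar u(t)|$. This gives
\begin{equation}\label{mu}
\int_0^t|\bar\mu|\dd s\le G\Bigl(|\bar u_0|+2\int_0^th\dd s\Bigr).
\end{equation}
Now set
\[
U(t):=|\bar u_0|+\int_0^t\bigl(|\bar\mu|+h\bigr)\dd s,\qquad\omega:=|\bar u_0|+\int_0^T|\bar g|\dd s .
\]
By \eqref{key} and \eqref{var},
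\begin{equation}\label{three}
|\bar u(t)|\le U(t),\qquad\int_0^T|\dt\bar u|\dd s\le2U(T),\qquad\int_0^T|\bar\mu|\dd s\le U(T).
\end{equation}
From \eqref{mu} and the first of these inequalities we infer that
\[
U(t)\le M\Bigl(|\bar u_0|+\int_0^th\dd s\Bigr)\le M\omega+K\int_0^tMU(s)\dd s .
\]
Since $M$ preserves positivity and $U$ is nondecreasing in time, iteration gives
\[
U(T)\le\sum_{j=0}^{m-1}\frac{(KT)^j}{j!}M^{j+1}\omega+\frac{(KT)^m}{m!}M^mU(T).
\]
The last term tends to zero in $L^1(\Omega)$ as $m\to\infty$. Hence $U(T)\le Me^{KTM}\omega$. Together with \eqref{three}, this proves \eqref{pw}. It also proves \eqref{lip}, because $M$ has norm at most $1+2\Lambda$ in $L^p(\Omega)$.
\end{proof}

Taking $\theta=1$, we obtain the uniqueness and the estimates in Theorem~\ref{T1}.

\section{Existence of solutions}\label{S5}

We first solve the scalar problem and then introduce the coupling gradually.

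\begin{lemma}\label{Lode}
For every $r\in J$ and $f\in L^1(0,T)$, problem \eqref{ode} has a unique solution $v=P(r,f)\in W^{1,1}(0,T)$ with $v(0)=r$. The map $P:J\times L^1(0,T)\to W^{1,1}(0,T)$ is Lipschitz continuous.
\end{lemma}

\begin{proof}
By \eqref{one}, only existence needs a proof. Suppose first that $f$ is bounded and that there is some $y\in q(r)$. Put $c:=\max\{|y|,\|f\|_{L^\infty}\}$. The Yosida approximation $q_\lambda$ of $q$ is nondecreasing and Lipschitz continuous, and it satisfies $|q_\lambda(r)|\le|y|$ and $q_\lambda(s)\in q(s-\lambda q_\lambda(s))$ for all $s$; see \cite[Ch.~II]{Bre}. Let $v_\lambda$ solve
\[
v_\lambda'=\gamma(f-y_\lambda),\qquad y_\lambda:=q_\lambda(v_\lambda),\qquad v_\lambda(0)=r .
\]
The continuous function $y_\lambda$ is nonincreasing on every interval where $y_\lambda>c$, and nondecreasing on every interval where $y_\lambda<-c$. Therefore $|y_\lambda|\le c$ and $|v_\lambda'|\le2c$.

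Along a sequence $\lambda\to0$, we have $v_\lambda\to v$ uniformly and $v_\lambda'\to v'$ weakly$^*$ in $L^\infty(0,T)$. Since the graph $q$ is closed, every cluster point of $y_\lambda(t)$ belongs to $q(v(t))$. Thus $v(t)\in J$ and, a.e. in $(0,T)$,
\[
\gamma(f-q_+(v))\le\liminf v_\lambda'\le\limsup v_\lambda'\le\gamma(f-q_-(v)).
\]
By Fatou's lemma, $v'$ lies between the lower and the upper limit. Hence \eqref{ode} holds.

In general, take $r_j\in(a,b)$ with $r_j\to r$, and bounded $f_j$ with $f_j\to f$ in $L^1(0,T)$. By \eqref{one}, the corresponding solutions converge in $W^{1,1}(0,T)$. Along a subsequence, their derivatives and the $f_j$ converge a.e. The semicontinuity of $q_\pm$, with the continuity and monotonicity of $\gamma$ on $[-\infty,+\infty]$, shows that the limit satisfies \eqref{ode}.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{T1}]
Fix $u_0$. For $\theta\in[0,1]$, let $(P_\theta)$ be the problem of finding $u\in W^{1,1}(0,T;L^1(\Omega))$, with $u(0)=u_0$, such that for a.e. $x$ the function $u(x,\cdot)$ solves \eqref{ode} with $f=F(x,\cdot)$, where
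\[
F:=-g-\theta\,(G\dt u-Ku).
\]
Then $(P_1)$ is our problem. Let $\Theta$ be the set of those $\theta$ for which $(P_\theta)$ is solvable for every $g\in L^1(Q)$.

We have $0\in\Theta$. Indeed, as $P$ is Lipschitz continuous, the formula $u(x,\cdot):=P(u_0(x),-g(x,\cdot))$ defines an element of $L^1(\Omega;W^{1,1}(0,T))=W^{1,1}(0,T;L^1(\Omega))$.

Let $\theta\in\Theta$. By Lemma~\ref{Lone}, the difference of two solutions of $(P_\theta)$ satisfies \eqref{key} with $\bar\mu=-\theta G\dt\bar u$. By Proposition~\ref{Pst}, the map $S_\theta:g\mapsto\dt u$ is therefore well defined and $R$-Lipschitz on $L^1(Q)$, where $R$ does not depend on $\theta$. Given $g$ and $\varepsilon\in(0,1-\theta]$, consider the map
\[
z\longmapsto S_\theta\Bigl(g+\varepsilon Gz-\varepsilon K\Bigl(u_0+\int_0^{\,\cdot}z\dd s\Bigr)\Bigr),\qquad z\in L^1(Q).
\]
It is a contraction as soon as $\varepsilon R(\Lambda+KT)<1$. If $z$ is its fixed point, then $u(t)=u_0+\int_0^tz\dd s$ solves $(P_{\theta+\varepsilon})$. The admissible step does not depend on $\theta$ or $g$, so finitely many steps give $1\in\Theta$.
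\end{proof}

\section{Regularity and separation}\label{S6}

\head{Proof of Theorem~\ref{T2}(i).} Define on $\Omega$
\[
c:=\esssup_t|g-Ku|,\qquad y_0:=w_0+Ku_0,\qquad Z:=|y_0|+2c,\qquad W:=GZ+c+|y_0| .
\]
These functions belong to $L^p(\Omega)$, by \eqref{Lp}. Put
\[
k(x):=\sup\{r\in J:\ q_-(r)\le W(x)\}.
\]
This is a monotone function of $W(x)$, hence measurable, and $u_0\le k$ because $y_0\in q(u_0)$. For $r\in J$, we have $q_-(r)>W$ if $r>k$, and $q_+(r)\le W$ if $r<k$. So \eqref{Sb} gives
\begin{align*}
\dt u&\le\gamma(GZ+c-W)\le0&&\text{where }u>k\text{ and }\mu\le GZ,\\
\dt u&\ge\gamma(GZ-c-W)=\gamma(-Z)\ge-Z&&\text{where }u<k\text{ and }\mu>GZ.
\end{align*}
By Lemma~\ref{Lbar}, $\mu\le GZ$ and $u\le k$. The lower semicontinuity of $q_-$ then gives $q_-(u)\le W$. The same argument applied to $(-u,-\mu)$ yields $\mu\ge-GZ$ and $q_+(u)\ge-W$.

It follows that $q(u)$ meets $[-W,W]$, so $\mathcal L$ is negligible. The number $\mu-g+Ku$ lies in $[-W,W]$, and therefore so does its projection $w+Ku$ onto $q(u)$. Finally, $\xi\,\dt u\ge0$, whence $|\dt u|+|\xi|=|\mu-g-w|\le2W$.\qed

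\head{Proof of Theorem~\ref{T2}(ii).} Suppose for the moment that $\dt u\in L^2(Q)$, so that $\mu\in L^2(0,T;V)$. Put $y:=w+Ku$. By Proposition~\ref{Psel},
\begin{equation}\label{pwen}
|\dt u|^2+\xi\,\dt u+y\,\dt u=(\mu-g+Ku)\,\dt u\qquad\text{a.e. in }Q .
\end{equation}
As $\xi\,\dt u\ge0$, we have $(y\,\dt u)^+\in L^1(Q)$.

Fix $r_*\in(a,b)$, let $\pi_m$ be the truncation to $[-m,m]$, and set
\[
\widehat\psi_m(r):=\widehat\psi(r_*)+\int_{r_*}^r\pi_m(q_+(s))\dd s,\qquad r\in J.
\]
These functions are Lipschitz continuous and converge to $\widehat\psi$ everywhere in $J$. Since $y=q_+(u)$ a.e. where $\dt u\ne0$, the chain rule gives
\[
\widehat\psi_m(u(t))-\widehat\psi_m(u_0)=\int_0^t\pi_m(y)\,\dt u\dd s\qquad\text{a.e. in }\Omega .
\]
Monotone convergence, applied to the positive and negative parts of the integrand, yields $\widehat\psi(u(t))-\widehat\psi(u_0)=\int_0^ty\,\dt u\dd s$. As $\widehat\psi$ has an affine minorant, it follows that $y\,\dt u\in L^1(Q)$. We can now integrate \eqref{pwen} and use $-\int_\Omega\mu\,\dt u=\int_\Omega|\nabla\mu|^2$ to obtain \eqref{en}.

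It remains to prove that $\dt u\in L^2(Q)$. Let $u_{0j}$ be the truncations of $u_0$ to an increasing sequence of compact intervals that contain $r_*$ and exhaust $(a,b)$, and let $g_j:=\pi_j(g)$. By part (i), the corresponding solutions satisfy $\dt u_j\in L^\infty(Q)$. So \eqref{en} holds for them, and
\[
\frac12\|\dt u_j\|_{L^2(Q)}^2\le\int_\Omega\psi(u_{0j})-\int_\Omega\psi(u_j(T))+\frac12\|g\|^2_{L^2(Q)} .
\]
By convexity, $\psi(u_{0j})\le\widehat\psi(u_{0j})\le\max\{\widehat\psi(u_0),\widehat\psi(r_*)\}$. Moreover, $\psi(r)\ge-C(1+r^2)$, and $u_j(T)$ is bounded in $H$ by \eqref{lip} with $p=2$. Hence $\dt u_j$ is bounded in $L^2(Q)$. It converges to $\dt u$ in $L^1(Q)$, by \eqref{lip} with $p=1$, and the claim follows.\qed

\head{Proof of Theorem~\ref{T3}.} As in \cite{BCT}, we truncate the potential. The bound that removes the truncation now comes from Lemma~\ref{Lbar}.

Let $z\in V$ solve $-\Delta z+z=1$, so that $z=G(1-z)$. Comparison with $0$ and with $1-\exp(x_1-\sup_\Omega x_1)$ gives
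\[
0\le z\le\vartheta:=1-e^{-\diam\Omega}<1 .
\]
Choose a constant $W$ so large that
\[
\vartheta\,(W+c)\le W-c,\qquad W>\sup_{(a,b_0]}\psi',\qquad-W<\inf_{[a_0,b)}\psi' .
\]
Let $k^*$ be the first point to the right of $b_0$ where $\psi'=W$, and $k_*$ the first point to the left of $a_0$ where $\psi'=-W$. Then $|\psi'|\le W$ on $[k_*,k^*]$. Let $\psi_*'$ agree with $\psi'$ on this interval, and be continuous on $\RR$ and constant on each side of the interval. Since $\psi_*'$ is Lipschitz continuous, Theorem~\ref{T1} provides a solution $(u,\mu)$ for the potential $\psi_*$.

Take $Z:=(W+c)(1-z)$, so that $GZ=(W+c)z\le W-c$. Where $u>k^*$ and $\mu\le GZ$, we have $\dt u=\gamma(\mu-g-W)\le0$. Where $\mu>GZ$, we have $\dt u\ge\gamma(GZ-c-W)=\gamma(-Z)\ge-Z$. Lemma~\ref{Lbar} and its symmetric version give
\[
k_*\le u\le k^*,\qquad|\mu|\le W-c .
\]
Thus $(u,\mu)$ solves the original problem, and $|\dt u|+|\xi|\le2W$.

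To prove uniqueness, choose a compact interval $J_0$, with $[k_*,k^*]\subset J_0\subset(a,b)$, such that $\psi'\ge W$ to its right and $\psi'\le-W$ to its left. If $K$ is the Lipschitz constant of $\psi'$ on $J_0$, then
\[
(\psi'(r)-\psi'(s))\sign(r-s)\ge-K|r-s|\qquad\text{for all }r\in(a,b),\ s\in[k_*,k^*].
\]
Hence the difference between any other solution and $(u,\mu)$ satisfies \eqref{key}. It vanishes by Proposition~\ref{Pst}.

Finally, $G+\beta$ is maximal monotone in $H$, since $G$ is bounded, linear and monotone. So $(I+G+\beta)^{-1}$ is nonexpansive on $H$. We have
\[
\dt u=(I+G+\beta)^{-1}\bigl(-g-\psi_*'(u)\bigr),\qquad\psi_*'(u)\in W^{1,\infty}(0,T;H).
\]
If $g\in C^0([0,T];H)$, then $\dt u$ is therefore continuous with values in $H$. For two solutions we obtain $\|\dt\bar u(t)\|_H\le\|\bar g(t)\|_H+K\|\bar u(t)\|_H$. Gronwall's lemma and the formulas $\mu=-G\dt u$, $\xi=\mu-g-\psi'(u)-\dt u$ give the remaining regularity and \eqref{C1}.\qed

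\section{Optimality of the assumptions}\label{S7}

\head{Proof of Theorem~\ref{T4}.} Assume (b). Then $B$ is onto, so $\beta:=\alpha^{-1}B-I$ is maximal monotone. Extend $\psi$ by its limits at the finite endpoints of $(a,b)$, and by $+\infty$ elsewhere. Dividing \eqref{PB} by $\alpha$ and dilating $\Omega$, we are in the setting of Theorem~\ref{T1}, and (a) follows.

Assume now (a). We proceed in three steps.

\smallskip\noindent\emph{Step 1: reduction to a scalar estimate.} For $\delta>0$, let $E:=\{\varphi<\delta\}$. This set has positive measure, since otherwise the constant $\min\{\varphi,\delta\}$ would belong to $V$. As $G\one_E\le\varphi$, the function $(G\one_E-\delta)^+$ vanishes on $E$. Using it as a test function, we find that $G\one_E\le\delta$. Also, $\|G\one_E\|_1=\int_E\varphi\le\delta|E|$. Hence
\[
\|G\one_E\|_p\le\delta\|\one_E\|_p .
\]
Let $v_i:[0,t_*]\to(a,b)$ be Lipschitz continuous, and let $f_i$ be bounded, with $f_i-\psi'(v_i)\in B(v_i')$ a.e. Put
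\begin{gather*}
u_1:=v_2+\bar v\one_E,\qquad u_2:=v_2,\qquad\mu_i:=-G\dt u_i,\\
g_1:=\mu_1-f_2-\bar f\one_E,\qquad g_2:=\mu_2-f_2 .
\end{gather*}
These functions solve \eqref{PB}, and $\bar g=-\bar v'\,G\one_E-\bar f\one_E$. We apply (a), divide by $\|\one_E\|_p$ and let $\delta\to0$. The result is
\begin{equation}\label{sc}
|\bar v(t_*)|\le C\Bigl(|\bar v(0)|+\int_0^{t_*}|\bar f|\dd t\Bigr).
\end{equation}

\smallskip\noindent\emph{Step 2: strong monotonicity.} Given $y_i\in B(s_i)$ and $r\in(a,b)$, take $v_i(t)=r+s_it$ and $f_i=y_i+\psi'(v_i)$. Dividing \eqref{sc} by $t_*$ and letting $t_*\to0$, we get $|s_1-s_2|\le C|y_1-y_2|$. Thus $B-C^{-1}I$ is monotone, and $\rho:=B^{-1}$ is a nondecreasing Lipschitz function on $\RR$ with $\rho(0)=0$.

\smallskip\noindent\emph{Step 3: semiconvexity.} As $0$ is interior to $D(B)$, the function $\rho$ takes values of both signs. Choose $y_-$ with $s_-:=-\rho(y_-)>0$, and $y_+>0$ at which $\rho$ has a positive derivative. Then $s_+:=\rho(y_+)>0$, and there are $\kappa,\sigma_0>0$ such that
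\[
\rho(y_++\sigma)-\rho(y_+)\ge\kappa\sigma\qquad\text{for }0\le\sigma\le\sigma_0 .
\]
Put $m:=s_-/(s_++s_-)$. Let $k>0$ be such that $\psi(r)+kr^2$ is not convex. It suffices to prove that
\begin{equation}\label{kb}
e^{m\kappa kT}\le C .
\end{equation}

There are $r_1<r_2$ with $\psi'(r_1)+2kr_1>\psi'(r_2)+2kr_2$. Let $r$ be a maximum point of $\psi'(s)+2ks$ on $[r_1,r_2]$. Then $r<r_2$, and $\psi'(r)-\psi'(r+d)\ge2kd$ for $0\le d\le r_2-r$. Fix $d_1\in(0,r_2-r)$ with $kd_1\le\sigma_0$, and put $d_0:=d_1/(2C)$. By uniform continuity, there is $\eta\in(0,r_2-r-d_1)$ such that
\begin{equation}\label{gr}
\psi'(s)-\psi'(s+d)\ge kd\qquad\text{for }s\in[r,r+\eta],\ d\in[d_0/2,d_1].
\end{equation}
Let $y(t)$ have period $T/j$, and be equal to $y_+$ on the first fraction $m$ of each period and to $y_-$ on the rest. Since $ms_+=(1-m)s_-$, the function $v_2(t):=r+\int_0^t\rho(y(s))\dd s$ stays in $[r,r+\eta]$ if the integer $j$ is large.

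By Peano's theorem, there is a solution of
\[
d'=\rho\bigl(y+\psi'(v_2)-\psi'(v_2+d)\bigr)-\rho(y),\qquad d(0)=d_0,
\]
which can be continued as long as $d_0/2<d<d_1$. By \eqref{gr}, $d$ is nondecreasing, and $d'\ge\kappa kd$ whenever $y=y_+$. The functions $v_1:=v_2+d$ and $v_2$ have the same input $f_1=f_2=y+\psi'(v_2)$. So \eqref{sc} gives $d\le Cd_0=d_1/2$. Hence $d$ exists on $[0,T]$, and $d_0e^{m\kappa kT}\le d(T)\le Cd_0$. This is \eqref{kb}.\qed

\head{Examples.} In the first two examples $T>1$.

\begin{example}[The norm in time is optimal]\label{E1}
Let $\psi$ be the indicator function of $[-1,1]$, and let $\beta=0$, $g=-1-\varphi$ and $u_0=\varepsilon\in[0,1)$. The solution is $u_\varepsilon=\min\{t+\varepsilon,1\}$. Indeed, $\mu=-\varphi$ and $w=0$ for $t<1-\varepsilon$, while $\mu=0$ and $w=1+\varphi$ afterwards. Thus $u_\varepsilon\notin C^1([0,T];H)$. Moreover, the rates of the solutions starting from $\varepsilon$ and from $0$ differ by $\one_{(1-\varepsilon,1)}(t)$, whose norm in $L^s(0,T)$ is $\varepsilon^{1/s}$. So the solution map is not Lipschitz continuous into $W^{1,s}(0,T;L^1(\Omega))$ for any $s>1$. In particular, \eqref{C1} does not extend to obstacles.
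\end{example}

\begin{example}[The set $\mathcal L$ cannot be avoided]\label{E2}
Let $\psi(r)=(1+r)\log(1+r)+(1-r)\log(1-r)$ on $[-1,1]$, and let $\beta$ be the subdifferential of the indicator function of $[0,+\infty)$, so that $\gamma(r)=r^+$. Take $u_0=0$, $g=-1-\varphi-\psi'(t)$ for $t<1$, and $g=0$ for $t>1$. Then $g\in L^s(Q)$ for every finite $s$. The function $u=\min\{t,1\}$ satisfies \eqref{S}, and $\mathcal L=\Omega\times[1,T)$. By uniqueness, \eqref{P} has no solution with real-valued $\xi$ and $w$, although the data have finite energy.
\end{example}

\begin{example}[Non-uniqueness for a $C^1$ potential]\label{E3}
Let $\psi'(r)=-\sqrt{r^+}$ and $\beta=0$, and choose $\varepsilon>0$ with $4\varepsilon(1+\Lambda)^2\le1$. Set
\[
u_1:=4\varepsilon^2(1+\varphi)^2t^2,\qquad u_2:=u_1-\varepsilon t^2\le0 .
\]
Then $(I+G)\dt(u_1-u_2)=2\varepsilon t(1+\varphi)=\psi'(u_2)-\psi'(u_1)$. Hence $u_1$ and $u_2$ both solve \eqref{P} with $u_0=0$ and the same bounded datum $g=-(I+G)\dt u_2$. As they are bounded, $\psi'$ may be modified for large $|r|$ so that it tends to $\pm\infty$ at $\pm\infty$. Thus, in Theorem~\ref{T3}, local Lipschitz continuity of $\psi'$ cannot be weakened to continuity. We do not know whether existence persists for all such $C^1$ potentials.
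\end{example}

\begin{thebibliography}{99}\small

\bibitem{BCST1} E. Bonetti, P. Colli, L. Scarpa, G. Tomassetti, A doubly nonlinear Cahn--Hilliard system with nonlinear viscosity, \emph{Commun. Pure Appl. Anal.} 17 (2018); arXiv:1710.06698.

\bibitem{BCST2} E. Bonetti, P. Colli, L. Scarpa, G. Tomassetti, Bounded solutions and their asymptotics for a doubly nonlinear Cahn--Hilliard system, \emph{Calc. Var. Partial Differential Equations} 59 (2020); arXiv:1908.02079.

\bibitem{BCT} E. Bonetti, P. Colli, G. Tomassetti, A non-smooth regularization of a forward-backward parabolic equation, \emph{Math. Models Methods Appl. Sci.} 27 (2017), 641--661; arXiv:1508.03225.

\bibitem{Bre} H. Brezis, \emph{Op\'erateurs maximaux monotones et semi-groupes de contractions dans les espaces de Hilbert}, North-Holland, Amsterdam, 1973.

\bibitem{BS} H. Brezis, W.\,A. Strauss, Semi-linear second-order elliptic equations in $L^1$, \emph{J. Math. Soc. Japan} 25 (1973), 565--590.

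\bibitem{BrSp} M. Brokate, J. Sprekels, \emph{Hysteresis and Phase Transitions}, Springer, New York, 1996.

\bibitem{CP} X. Cao, I.\,S. Pop, Two-phase porous media flows with dynamic capillary effects and hysteresis: uniqueness of weak solutions, \emph{Comput. Math. Appl.} 69 (2015), 688--695.

\bibitem{CS} P. Colli, L. Scarpa, From the viscous Cahn--Hilliard equation to a regularized forward-backward parabolic equation, \emph{Asymptot. Anal.} 99 (2016); arXiv:1605.03857.

\bibitem{Hil} M. Hilpert, On uniqueness for evolution problems with hysteresis, in \emph{Mathematical Models for Phase Change Problems}, Birkh\"auser, Basel, 1989, 377--388.

\bibitem{Kato} T. Kato, Schr\"odinger operators with singular potentials, \emph{Israel J. Math.} 13 (1972), 135--148.

\bibitem{LRS} A. Lamacz, A. R\"atz, B. Schweizer, A well-posed hysteresis model for flows in porous media and applications to fingering effects, \emph{Adv. Math. Sci. Appl.} 21 (2011), 33--64.

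\bibitem{NP} A. Novick-Cohen, R.\,L. Pego, Stable patterns in a viscous diffusion equation, \emph{Trans. Amer. Math. Soc.} 324 (1991), 331--351.

\bibitem{Sch} B. Schweizer, The Richards equation with hysteresis and degenerate capillary pressure, \emph{J. Differential Equations} 252 (2012), 5594--5612.

\end{thebibliography}
\end{document}
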